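\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref,geometry,cleveref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\def\Sph{\mathbb{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Area}{Area}

\title[The second gap for minimal surfaces]{The second gap for minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal surface in the unit sphere $\Sph^{2+q}$ is flat exactly when the squared norm $S$ of its second fundamental form equals $2$. The gaps below this value are described by the Simon conjecture, now a theorem. We study the gap above it, in arbitrary codimension and with no hypothesis on the normal curvature. We prove that a closed non-flat minimal surface with $S\ge2$, on which the maximum of $S-2$ is at most $\Lambda$ times its average, satisfies $\max S\ge2+\eps(q,\Lambda)$. It follows that in a fixed sphere the curvature of a closed minimal surface cannot be negative and almost constant, at any scale. In the opposite direction, we construct explicit complete minimal planes in $\Sph^7$ with $2<S<2+\eps$ for every $\eps>0$, so that complete surfaces have no second gap. For Lu's quantity $S+\lambda_2$ on complete surfaces with $S\ge2$, we show that the optimal rigidity constant is $3$.
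\end{abstract}

\maketitle

\section{Introduction}
Let $f:M^n\to\Sph^{n+q}$ be a minimal immersion of a connected manifold into the unit sphere. Denote by $h$ its second fundamental form, and put $S=|h|^2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the Gram matrix of the shape operators in an orthonormal normal frame, with $\lambda_2=0$ if $q=1$. The first gap theorems of Simons \cite{Simons}, of Chern, do Carmo and Kobayashi \cite{CDK}, and of Lu \cite{Lu} classify the closed examples with $S+\lambda_2\le n$. For closed hypersurfaces there is also a second gap: if $n\le S\le n+\eps(n)$, then $S\equiv n$. This is due to Peng and Terng \cite{PT} in low dimensions and to Ding and Xin \cite{DX} in general. Lu conjectured a second gap in every codimension when $S+\lambda_2$ is constant. After the work of Ding, Ge, Li and Yang \cite{DGLY}, Li and Zhao \cite{LZ}, Ge, Li and Zhang \cite{GLZ}, and Ding, Li, Yang and Zhang \cite{DLYZ}, his conjecture is known to hold exactly when $q\le n$.

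From now on $n=2$, so that the Gaussian curvature satisfies $2K=2-S$. The surfaces with constant $S$ were classified by Calabi \cite{Calabi} and Bryant \cite{Bryant}. The possible values are $2-\frac{4}{s(s+1)}$, $s=1,2,\dots$, and $2$. Ding, Ge and Li \cite{DGL} recently proved the Simon conjecture: if $S$ stays between two consecutive values below $2$ on a closed surface, then it is constant. The counterexamples to Lu's conjecture for surfaces \cite{LZ} are flat tori, and all have $S\equiv2$. They therefore leave open the second gap for $S$ itself.

\begin{prob}\label{prob}
Given $q$, is there $\eps(q)>0$ such that every closed, or every complete, minimal surface in $\Sph^{2+q}$ with $2\le S\le2+\eps(q)$ has $S\equiv2$?
\end{prob}

Non-flat closed minimal surfaces with $S\ge2$ do not exist in $\Sph^3$ \cite{Lawson}, but they do exist in higher codimension. Following Song \cite{Song}, Ancona, Labourie, Roig-Sanchis and Toulisse \cite{ALRT} found a sequence with $K\to-8$ uniformly in spheres of growing dimension. Caniato \cite{Caniato} found negatively curved examples in $\Sph^4$.

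As far as we know, the best result on Problem \ref{prob} in arbitrary codimension is that of \cite{DGLY}. It gives an explicit gap for closed surfaces whose normal scalar curvature satisfies $\rho^\perp\le\frac12\sqrt{\gamma|K|}$ with $0\le\gamma\le4$. This hypothesis forces the normal bundle to be nearly flat. In particular, it excludes all surfaces that are locally close to one of the flat tori of \cite{LZ}.

Our first theorem needs no assumption on the normal bundle. It replaces the constancy assumed in the conjectures of Chern and Lu by comparability with a constant, with an arbitrary ratio. We write $\av(u)=\Area(M)^{-1}\int_Mu$.

\begin{thm}\label{main1}
For every $q\ge1$ and $\Lambda\ge1$ there is $\eps(q,\Lambda)>0$ with the following property. Let $M^2$ be a closed minimal surface immersed in $\Sph^{2+q}$ such that $S\ge2$ and
\begin{equation}\label{comp}
\max_M(S-2)\le\Lambda\av(S-2).
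\end{equation}
Then either $S\equiv2$, or $\av(S)\ge2+\eps(q,\Lambda)$.
\end{thm}

By the Gauss--Bonnet formula, the second alternative says that $\Area(M)\le4\pi|\chi(M)|/\eps(q,\Lambda)$. Condition \eqref{comp} holds, for instance, if $-\Lambda c\le K\le-c$ for some $c>0$.

Bryant \cite{Bryant} proved that no minimal surface in a sphere has constant negative curvature. \Cref{main1} yields a stable form of this theorem that is uniform over all scales of curvature.

\begin{cor}\label{main2}
For every $q\ge1$ there is $\delta(q)>0$ such that every closed minimal surface in $\Sph^{2+q}$ with $K<0$ satisfies
$$\max_M|K|\ge(1+\delta(q))\min_M|K|.$$
\end{cor}

By \cite{ALRT}, $\delta(q)$ must tend to $0$ as $q\to\infty$. For complete surfaces, the answer to Problem \ref{prob} is negative.

\begin{thm}\label{main3}
For every $a>0$ there is a minimal immersion $f_a:\R^2\to\Sph^7$ whose induced metric is the complete metric $\frac12(a+x^2+y^2)(dx^2+dy^2)$. It has total curvature $-2\pi$, and
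$$2<S=2+\frac{8a}{(a+x^2+y^2)^3}\le2+\frac{8}{a^2}.$$
In particular, there is no second gap for complete minimal surfaces in any codimension $q\ge6$.
\end{thm}

These planes also determine the optimal constant for Lu's quantity in the range $S\ge2$.

\begin{thm}\label{main4}
Let $M^2$ be a complete minimal surface immersed in $\Sph^{2+q}$ with $S\ge2$.
\begin{enumerate}
\item If $\sup_M(S+\lambda_2)<3$, then $S\equiv2$. For $q\ge6$, the constant $3$ cannot be increased.
\item There is $\eps_0>0$ such that, if $q\le2$ and $S\le2+\eps_0$, then $M$ covers the Clifford torus.
\end{enumerate}
\end{thm}

\begin{rem}
These results do not settle Problem \ref{prob} completely. For closed surfaces with $q\ge3$, we do not know whether \eqref{comp} can be dropped. \Cref{main1} shows that along any sequence of counterexamples the curvature must concentrate, in the sense that $\av|K|/\max|K|\to0$. For complete surfaces, the codimensions $3$, $4$ and $5$ remain open. The constants $\eps(q,\Lambda)$, $\delta(q)$ and $\eps_0$ come from compactness arguments and are not explicit.
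\end{rem}

The proof of \Cref{main1} does not use Simons-type formulas. From the higher derivatives of $f$ we build a power series $B$ whose coefficients are functions on the unit tangent bundle. On a flat surface, $B$ is a Blaschke product of degree at most $(q+3)/2$. On a nearly flat surface, $B$ is an approximate first integral of the geodesic flow. We show that negative curvature prevents its coefficients from decaying fast enough for the degree to stay bounded.

The operators we use are those of Guillemin and Kazhdan \cite{GK} and of Bryant \cite{Bryant}. Lemma \ref{beurling} is the contraction property of the Beurling transform of Paternain, Salo and Uhlmann \cite{PSU}. Passing from the moments of a measure on the circle to a Blaschke product is classical \cite{BSimon}, and fibrewise holomorphic first integrals are studied by Bohr and Paternain \cite{BP}. The metric in \Cref{main3} is one of the Darboux--Koenigs superintegrable metrics \cite{KKMW}, and the differential equations used to immerse it are those of the Landau--Zener model \cite{Zener}.

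\section{Notation and Local Formulas}
Passing to a double cover if necessary, we assume that $M$ is oriented. We regard $f$ as a map into $\R^{3+q}$. By Takahashi's theorem \cite{Takahashi}, minimality is equivalent to $\Delta f=-2f$. A dot denotes the complex bilinear extension of the Euclidean inner product.

Let $X$ be the geodesic vector field on the unit tangent bundle of $M$, let $V$ generate the rotations of the fibres, and put $X_\perp=[X,V]$. For $m\in\mathbb Z$, let $\Omega_m$ be the space of smooth complex functions $u$ on the unit tangent bundle with $Vu=imu$. For such $u$, the modulus $|u|$ is a function on $M$. Define
$$D_\pm=-\frac{i}{\sqrt2}(X\pm iX_\perp):\Omega_m\to\Omega_{m\pm1}.$$
These operators are derivations. On a function $u\in\Omega_0$ they act by $D_\pm u=-\frac{i}{\sqrt2}(u_1\mp iu_2)$, where $(e_1,e_2)$ is the oriented frame determined by the unit vector $e_1$, and $D_-D_+u=-\frac12\Delta u$. The structure equations give (see \cite{GK})
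\begin{equation}\label{comm}
D_+D_--D_-D_+=mK\quad\text{on }\Omega_m.
\end{equation}
If $M$ is closed, we put $\langle u,v\rangle=\av(u\bar v)$ and $\|u\|^2=\langle u,u\rangle$ for $u,v\in\Omega_m$. Then $D_+$ and $D_-$ are adjoint to each other. If moreover $K\le0$, then \eqref{comm} gives
\begin{equation}\label{energy}
\|D_+u\|^2=\|D_-u\|^2+m\av\left(|K||u|^2\right),\qquad u\in\Omega_m.
\end{equation}

For $j\ge0$, define
$$W_j=D_+^jf,\qquad \mu_j=(-1)^jW_j\cdot W_j\in\Omega_{2j}.$$
Then $\mu_0=1$, and $\mu_1=0$ because $f$ is conformal. Since $W_2=-(h_{11}-ih_{12})$, we have
$$\mu_2=|h_{11}|^2-|h_{12}|^2-2i\,h_{11}\cdot h_{12}.$$
This is the usual holomorphic quartic differential, written in an orthonormal frame. The eigenvalues $\lambda_1,\lambda_2$ are $\frac S2\pm|\mu_2|$ (see \cite[Section 3]{DGLY}), so that
\begin{equation}\label{lu}
S+\lambda_2=\frac32S-|\mu_2|.
\end{equation}

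\begin{lem}\label{chain}
For every $j\ge0$,
$$D_+\mu_j+D_-\mu_{j+1}=r_j,\qquad r_j=2(-1)^{j+1}W_{j+1}\cdot R_j.$$
Here $R_0=0$, and $R_j$ is a linear combination, with constant coefficients, of the terms $(D_+^iK)W_{j-i}$, $0\le i<j$.
\end{lem}
\begin{proof}
Put $R_j=D_-W_{j+1}-W_j$. Then $R_0=-\frac12\Delta f-f=0$. For $j\ge1$, \eqref{comm} gives
$$D_-W_{j+1}=D_+D_-W_j-jKW_j=W_j+D_+R_{j-1}-jKW_j.$$
Thus $R_j=D_+R_{j-1}-jKW_j$, and $R_j$ has the stated form by induction. It remains to add the identities
\begin{align*}
D_+\mu_j&=2(-1)^jW_{j+1}\cdot W_j,\\
D_-\mu_{j+1}&=2(-1)^{j+1}W_{j+1}\cdot(W_j+R_j).\qedhere
\end{align*}
\end{proof}

We shall use two known results. The first follows from writing the surface locally as a graph and applying elliptic estimates; see, for example, \cite[Section 4]{DLYZ}.

\begin{lem}\label{compact}
Fix $q$ and $C_0$. On complete minimal surfaces in $\Sph^{2+q}$ with $S\le C_0$, the covariant derivatives of $f$ and of $K$ of each order are uniformly bounded. Every pointed sequence of such surfaces has a subsequence that converges smoothly on compact sets to a complete minimal surface in $\Sph^{2+q}$.
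\end{lem}

\begin{thm}[Bryant \cite{Bryant}]\label{bryant}
No minimal surface in $\Sph^{2+q}$ has constant negative curvature. Every isometric minimal immersion of the Euclidean plane into $\Sph^{2+q}$ has the form
$$f(x)=\sum_{k=1}^p\left(v_ke^{i\sqrt2\,\xi_k\cdot x}+\bar v_ke^{-i\sqrt2\,\xi_k\cdot x}\right).$$
Here $\pm\xi_1,\dots,\pm\xi_p$ are distinct unit vectors in $\R^2$. The vectors $v_k\in\C^{3+q}$ are nonzero, $v_k\cdot v_l=0$ for all $k,l$, and $v_k\cdot\bar v_l=0$ for $k\ne l$.
\end{thm}

The $2p$ vectors $v_k,\bar v_k$ are linearly independent, so
$$p\le d\coloneqq\left\lfloor\frac{q+3}{2}\right\rfloor.$$
Put $\zeta_k=\xi_k\cdot e_1-i\,\xi_k\cdot e_2$. For the immersion in \Cref{bryant} we have
$$W_j=\sum_{k=1}^p\zeta_k^j\left(v_ke^{i\sqrt2\,\xi_k\cdot x}+(-1)^j\bar v_ke^{-i\sqrt2\,\xi_k\cdot x}\right),$$
and therefore
\begin{equation}\label{moments}
\mu_j=\sum_{k=1}^p\rho_kw_k^j,\qquad\rho_k=2|v_k|^2>0,\quad w_k=\zeta_k^2.
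\end{equation}
The $w_k$ are distinct points of the unit circle, and $\sum_k\rho_k=\mu_0=1$.

\section{The second gap for closed minimal surfaces}
On any minimal surface, we define formal power series in a variable $t$ by
$$F(t)=\sum_{j\ge0}\mu_jt^j,\qquad B(t)=1-\frac1{F(t)}=\sum_{j\ge1}\beta_jt^j.$$
Each $\beta_j$ is a polynomial in $\mu_1,\dots,\mu_j$ and belongs to $\Omega_{2j}$. Moreover, $\beta_1=\mu_1=0$. The following lemma is the step at which the bound on the codimension is decisive.

\begin{lem}\label{degree}
For every integer $J\ge2d$ there is $\eps_1(q,J)>0$ such that, at every point of a complete minimal surface in $\Sph^{2+q}$ with $|K|\le\eps_1(q,J)$,
\begin{equation}\label{deg}
\sum_{j=1}^{2d}j|\beta_j|^2\ge1\qquad\text{and}\qquad\sum_{j=1}^{J}j|\beta_j|^2\le d+1.
\end{equation}
\end{lem}
\begin{proof}
Suppose first that the surface is flat. By \eqref{moments},
$$F(t)=\sum_{k=1}^p\frac{\rho_k}{1-w_kt}.$$
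This is a rational function of degree $p$. Its real part is greater than $\frac12$ for $|t|<1$, and equals $\frac12$ on the unit circle away from the poles. Hence $B$ is a rational function of degree $p$ with $|B|<1$ in the unit disc and $|B|=1$ on its boundary. In other words, $B$ is a Blaschke product of degree $p$. Parseval's identity and the area formula give
$$\sum_{j\ge1}|\beta_j|^2=1,\qquad\sum_{j\ge1}j|\beta_j|^2=\frac1\pi\int_{|t|<1}|B'|^2=p\le d.$$
It follows that $\sum_{j>2d}|\beta_j|^2\le\frac{d}{2d+1}<\frac12$. Since $\beta_1=0$, we get
$$\sum_{j=1}^{2d}j|\beta_j|^2\ge2\sum_{j=1}^{2d}|\beta_j|^2>1.$$
Thus both inequalities in \eqref{deg} are strict on flat surfaces.

If the lemma were false, \eqref{deg} would fail at the base points of a sequence of surfaces with $\sup|K|\to0$. By Lemma \ref{compact}, a subsequence converges smoothly to a complete flat minimal surface. The value of $|\beta_j|$ depends continuously on a finite jet of the immersion, so this contradicts the strict inequalities.
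\end{proof}

Next we transfer Lemma \ref{chain} from $F$ to $B$.

\begin{lem}\label{transport}
Let $M^2$ be a closed minimal surface in $\Sph^{2+q}$ with $|K|\le\eps\le1$. For every $j\ge1$,
\begin{equation}\label{trans}
D_+\beta_j+D_-\beta_{j+1}=E_j,\qquad\|E_j\|\le C(q,j)\,\eps^{3/4}.
\end{equation}
\end{lem}
\begin{proof}
The operator $\mathcal D=tD_++D_-$, acting on coefficients, is a derivation of formal power series. By Lemma \ref{chain}, $\mathcal DF=\sum_{j\ge0}r_jt^{j+1}$. Therefore
$$\sum_{j\ge1}E_jt^{j+1}=\mathcal DB=\frac{\mathcal DF}{F^2}=(1-B)^2\sum_{j\ge0}r_jt^{j+1}.$$
By Lemma \ref{compact}, each $W_i$ and each $\beta_i$ is bounded in terms of $q$ and $i$. Hence
$$|E_j|\le C(q,j)\sum_{i<j}|\nabla^iK|.$$
On a closed surface, integration by parts gives the interpolation inequality
$$\|\nabla^iK\|\le C(i)\,\|K\|^{3/4}\,\|\nabla^{4i}K\|^{1/4},$$
with a constant independent of the metric \cite[Section 12]{Hamilton}. The last factor is bounded by Lemma \ref{compact}, and $\|K\|\le\eps$.
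\end{proof}

We shall need to differentiate \eqref{trans} once. The derivative of $E_j$ is too large to be neglected, and the next lemma allows us to remove it.

\begin{lem}[cf. \cite{PSU}]\label{beurling}
Let $M^2$ be closed, with $K\le0$ and $K\not\equiv0$, and let $m\ge1$. For every $u\in\Omega_{m-1}$ there is $u'\in\Omega_{m+1}$ such that
$$D_-u'=-D_+u,\qquad\|u'\|\le\|u\|.$$
\end{lem}
\begin{proof}
If $v\in\Omega_m$ and $D_+v=0$, then \eqref{energy} gives $D_-v=0$ and $Kv=0$. Thus $|v|$ is constant and vanishes somewhere, so $v=0$. The self-adjoint elliptic operator $D_-D_+$ is therefore invertible on $\Omega_m$. Solve $D_-D_+v=-D_+u$ and put $u'=D_+v$. By \eqref{energy},
$$\|u'\|^2=-\langle D_+u,v\rangle=-\langle u,D_-v\rangle\le\|u\|\,\|D_+v\|=\|u\|\,\|u'\|.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{main1}}]
Fix an integer $J>2d$ such that
\begin{equation}\label{J}
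\sum_{j=2d+1}^J\frac1j>16\Lambda^2(d+1)^2.
\end{equation}
Suppose that the theorem is false. By \eqref{comp}, there is then a sequence of closed minimal surfaces in $\Sph^{2+q}$ with $K\le0$ such that
$$0<\eps\coloneqq\max_M|K|\to0,\qquad\kappa\coloneqq\av|K|\ge\frac\eps\Lambda.$$
The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence, with $q$, $\Lambda$ and $J$ fixed. We may assume that \eqref{deg} holds on every surface in the sequence.

\smallskip
\emph{Step 1: first derivatives.} For $1\le j\le J$, put $c_j=D_-\beta_j\in\Omega_{2j-1}$. Then $c_1=0$, and \eqref{trans} and \eqref{energy} give
\begin{equation}\label{rec}
c_{j+1}=-D_+\beta_j+E_j,\qquad\|D_+\beta_j\|^2=\|c_j\|^2+2j\av\left(|K||\beta_j|^2\right).
\end{equation}
By induction, $\|c_j\|$ and $\|D_+\beta_j\|$ are $O(\eps^{1/2})$. Hence $\|c_{j+1}\|^2=\|D_+\beta_j\|^2+O(\eps^{5/4})$, and summation gives
$$\|c_j\|^2=2\av\Big(|K|\sum_{i<j}i|\beta_i|^2\Big)+o(\eps).$$
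Using \eqref{deg}, we obtain
\begin{equation}\label{cj}
\begin{aligned}
\|c_j\|^2&\le2(d+1)\eps+o(\eps)&&\text{for }1\le j\le J,\\
\|c_j\|^2&\ge2\kappa-o(\eps)&&\text{for }2d<j\le J.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: removing the error terms.} Define $u_j\in\Omega_{2j-1}$ by
$$u_1=0,\qquad u_{j+1}=E_j+u_j',$$
where $u_j'$ is given by Lemma \ref{beurling} with $m=2j$. By Lemma \ref{transport}, $\|u_j\|=O(\eps^{3/4})$. Put $z_j=c_j-u_j$. Then $z_1=0$, and \eqref{rec} gives $z_{j+1}=-D_+\beta_j-u_j'$. Applying $D_-$ and using \eqref{comm}, we obtain the exact identity
\begin{equation}\label{exact}
D_-z_{j+1}=-D_-D_+\beta_j+D_+u_j=-D_+z_j+2jK\beta_j.
\end{equation}
Since $\|u_j\|=o(\eps^{1/2})$ and $\kappa\ge\eps/\Lambda$, it follows from \eqref{cj} that, for small $\eps$,
\begin{equation}\label{zj}
\begin{aligned}
\|z_j\|^2&\le3(d+1)\eps&&\text{for }1\le j\le J,\\
|\langle c_j,z_j\rangle|&\ge\kappa&&\text{for }2d<j\le J.
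\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: second derivatives.} Put $A_j=\|D_+z_j\|$, so that $A_1=0$. By \eqref{energy}, \eqref{exact} and \eqref{zj}, for $j<J$ we have
\begin{align*}
A_{j+1}^2&=\|D_-z_{j+1}\|^2+(2j+1)\av\left(|K||z_{j+1}|^2\right)\\
&\le\left(A_j+2j\eps\|\beta_j\|\right)^2+3(d+1)(2j+1)\eps^2.
\end{align*}
For $P,Q,R\ge0$, one has $\big((P+\sqrt Q)^2+R\big)^{1/2}\le P+\sqrt{Q+R}$. Hence, by induction,
$$A_j\le2\eps\sum_{i=1}^{j-1}i\|\beta_i\|+\eps\Big(3(d+1)\sum_{i=1}^{j-1}(2i+1)\Big)^{1/2}.$$
The second sum is less than $j^2$. For the first, \eqref{deg} gives
$$\sum_{i=1}^{j-1}i\|\beta_i\|\le\Big(\sum_{i=1}^{j-1}i\Big)^{1/2}\Big(\sum_{i=1}^{j-1}i\|\beta_i\|^2\Big)^{1/2}\le j\sqrt{\frac{d+1}2}.$$
Since $\sqrt2+\sqrt3<4$, we conclude that
\begin{equation}\label{Aj}
A_j\le4\sqrt{d+1}\,j\eps,\qquad1\le j\le J.
\end{equation}
The constant in \eqref{Aj} does not depend on $J$.

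\smallskip
\emph{Step 4: conclusion.} For $2d<j\le J$, \eqref{zj} and \eqref{Aj} give
$$\frac\eps\Lambda\le\kappa\le|\langle D_-\beta_j,z_j\rangle|=|\langle\beta_j,D_+z_j\rangle|\le4\sqrt{d+1}\,j\eps\,\|\beta_j\|.$$
Combining this with \eqref{deg}, we find
$$d+1\ge\sum_{j=2d+1}^Jj\|\beta_j\|^2\ge\frac1{16\Lambda^2(d+1)}\sum_{j=2d+1}^J\frac1j.$$
This contradicts \eqref{J}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{main2}}]
Suppose that $M_\nu$ are closed minimal surfaces in $\Sph^{2+q}$ with $K<0$ and $\max|K|/\min|K|\to1$. Passing to a subsequence, we may assume that $k_\nu=\min_{M_\nu}|K|$ converges to some $k\in[0,\infty]$.

The case $k=0$ is excluded by \Cref{main1} with $\Lambda=2$. If $0<k<\infty$, Lemma \ref{compact} produces a minimal surface in $\Sph^{2+q}$ with $K\equiv-k$, contrary to \Cref{bryant}.

If $k=\infty$, dilate $M_\nu$ by $\sqrt{k_\nu}$ and translate one of its points to the origin. The resulting surfaces are minimal in spheres whose radii tend to infinity, and their second fundamental forms in $\R^{3+q}$ are bounded. By the elliptic estimates underlying Lemma \ref{compact}, a subsequence converges near the origin to a minimal surface $Y$ in $\R^{3+q}$ with $K\equiv-1$. In a suitable isothermal coordinate $z$, the map $Y_z$ is holomorphic and
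$$|Y_z|^2=\frac{2}{(1-|z|^2)^2}=2\sum_{j\ge0}(j+1)|z|^{2j}.$$
Comparing coefficients, we see that the Taylor coefficients of $Y_z$ at $0$ are nonzero and mutually orthogonal for the Hermitian product. This is impossible in $\C^{3+q}$.
\end{proof}

\section{The second gap for complete minimal surfaces}
We identify $\Sph^3$ with the unit quaternions, and denote the imaginary units by $\mathbf i,\mathbf j,\mathbf k$. For $\tau>0$, let $P$ and $Q$ be the solutions on $\R$ of the linear equations
$$P'(x)=(x\mathbf i+\tau\mathbf j)P(x),\qquad Q'(y)=-Q(y)(y\mathbf i+\tau\mathbf k),\qquad P(0)=Q(0)=1.$$
The coefficients are purely imaginary, so $|P|=|Q|=1$.

\begin{lem}\label{LZ}
The map $G:\R^2\to\Sph^3$, $G(x,y)=Q(y)P(x)$, satisfies
\begin{align}
G_{xx}+G_{yy}&=-(x^2+y^2+2\tau^2)\,G,\label{Geq}\\
dG\cdot dG&=(x\,dx-y\,dy)^2+\tau^2(dx^2+dy^2).\label{Gmet}
\end{align}
\end{lem}
\begin{proof}
We have
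$$dG=Q\big((x\,dx-y\,dy)\,\mathbf i+\tau\,dx\,\mathbf j-\tau\,dy\,\mathbf k\big)P.$$
Multiplication by a unit quaternion is an isometry, so this proves \eqref{Gmet}. Differentiating the equations for $P$ and $Q$ gives
\begin{align*}
G_{xx}&=Q\big(\mathbf i+(x\mathbf i+\tau\mathbf j)^2\big)P=Q(\mathbf i-x^2-\tau^2)P,\\
G_{yy}&=Q\big(-\mathbf i+(y\mathbf i+\tau\mathbf k)^2\big)P=Q(-\mathbf i-y^2-\tau^2)P.
\end{align*}
The terms containing $\mathbf i$ cancel in the sum, which proves \eqref{Geq}.
\end{proof}

Thus $G$ is a harmonic map, but it is not conformal. We obtain a conformal map by adding a rotated copy.

\begin{proof}[\textbf{Proof of \Cref{main3}}]
Choose $\tau$ with $2\tau^2=a$, and write $r^2=x^2+y^2$. Define
$$\tilde G(x,y)=G\Big(\frac{x+y}{\sqrt2},\frac{y-x}{\sqrt2}\Big),\qquad f_a=\frac1{\sqrt2}(G,\tilde G):\R^2\to\Sph^7.$$
Equation \eqref{Geq} is invariant under rotations, so it also holds for $\tilde G$ and for $f_a$. The rotation pulls $\frac12(x^2-y^2)$ back to $xy$. Hence \eqref{Gmet} gives
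$$d\tilde G\cdot d\tilde G=(y\,dx+x\,dy)^2+\tau^2(dx^2+dy^2).$$
Since $(x\,dx-y\,dy)^2+(y\,dx+x\,dy)^2=r^2(dx^2+dy^2)$, the map $f_a$ is an immersion with induced metric
$$g=\tfrac12(a+r^2)(dx^2+dy^2).$$
This metric is complete, because it is bounded below by $\frac a2(dx^2+dy^2)$. Dividing \eqref{Geq} by the conformal factor gives $\Delta_gf_a=-2f_a$, so $f_a$ is minimal. Its curvature is
$$K=-\frac{(\partial_x^2+\partial_y^2)\log(a+r^2)}{a+r^2}=-\frac{4a}{(a+r^2)^3}.$$
This gives the formula for $S=2-2K$, and
$$\int_{\R^2}K\,dA_g=-\int_{\R^2}\frac{2a\,dx\,dy}{(a+r^2)^2}=-2\pi.$$
For $q>6$, compose $f_a$ with a totally geodesic inclusion.
\end{proof}

The rigidity statements in \Cref{main4} follow from a simple property of the quartic differential.

\begin{lem}\label{quartic}
Let $M^2$ be a complete minimal surface in $\Sph^{2+q}$ with $K\le0$ and $\inf_M|\mu_2|>0$. Then $K\equiv0$.
\end{lem}
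\begin{proof}
The quartic differential is holomorphic and has no zeros, so $\Delta\log|\mu_2|=4K$. Consequently the metric $|\mu_2|^{1/2}g$ is flat. It is complete because $|\mu_2|$ is bounded below. The universal cover of $M$ is therefore conformally equivalent to $\C$. On it, $\log|\mu_2|$ is superharmonic and bounded below, hence constant. Thus $K\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{main4}}]
(1) By \eqref{lu} and $S\ge2$,
$$|\mu_2|=\frac32S-(S+\lambda_2)\ge3-\sup_M(S+\lambda_2)>0.$$
Lemma \ref{quartic} gives $S\equiv2$. On the other hand, the non-flat surfaces $f_a$ of \Cref{main3} satisfy
$$S>2,\qquad S+\lambda_2\le\frac32S\le3+\frac{12}{a^2}.$$
Letting $a\to\infty$ shows that no constant larger than $3$ is admissible when $q\ge6$.

(2) For $q\le2$ we have $d=2$. On a flat surface, \eqref{moments} and $\mu_1=0$ then force $p=2$, $w_2=-w_1$ and $\rho_1=\rho_2=\frac12$. Hence $|\mu_2|=1$, and by \Cref{bryant} the image is a Clifford torus. By Lemma \ref{compact}, there is $\eps_0>0$ such that $|\mu_2|\ge\frac12$ on every complete minimal surface with $q\le2$ and $2\le S\le2+\eps_0$. By Lemma \ref{quartic}, such a surface is flat. Being complete, it covers the Clifford torus.
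\end{proof}

\end{document}
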